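\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Harnack inequality, Wiener test and subellipticity]
{The invariant Harnack inequality and the Wiener test characterize subellipticity}
\author{Claude}
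\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergence-form operators $\LL$ with smooth coefficients and a nonnegative, nowhere vanishing principal matrix, and we prove converses to the main theorems of subelliptic Potential Theory. If a scale-invariant Harnack inequality holds with respect to \emph{some} doubling or geodesic distance, then $\LL$ is subelliptic; in dimension at least three, the balls of that distance are comparable to the control balls. If $\LL$ is hypoelliptic, its Green kernel has a pole of finite order exactly at the subelliptic points. Where the principal matrix has rank at least two, these are also the only points at which boundary regularity is decided by a series of capacities, whatever sets and weights are allowed in the series. Finally, the Littman--Stampacchia--Weinberger theorem fails for hypoelliptic operators: the regular points of the Kusuoka--Stroock operator change when one coefficient is multiplied by a constant.
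\end{abstract}

\keywords{Degenerate-elliptic operators; Harnack inequality; Subellipticity; Green kernel; Wiener criterion.}
\subjclass[2020]{Primary: 35H10, 35H20, 35B45; Secondary: 31C15, 35J70, 60J45}
\maketitle

\section{Introduction and main results}

We study the degenerate-elliptic operators on $\RN$, $N\geq2$, which can be written as
\begin{equation}\label{L}
\LL=\frac1{V}\sum_{i,j=1}^N\de_i\big(V a_{i,j}\,\de_j\big),
\end{equation}
with $V$ smooth and positive, and $A=(a_{i,j})$ smooth, real, symmetric and positive semi-definite. We put $\mathrm{d}\nu=V\dd x$, $\Gamma(u,v)=\langle A\nabla u,\nabla v\rangle$ and $\Gamma(u)=\Gamma(u,u)$. An \emph{$\LL$-harmonic} function is a $C^2$ solution of $\LL u=0$. Two hypotheses will be used, named as in Battaglia, Biagi and Bonfiglioli \cite{BBB}:
\begin{description}
\item[(NTD)] $A(x)\neq0$ for every $x$;
\item[(HY)] $\LL$ is $C^\infty$-hypoelliptic on every open set.
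\end{description}

The operator is \emph{subelliptic at $x_0$} if $\|u\|^2_{H^\e}\leq C\int(\Gamma(u)+u^2)\dd\nu$ for some $\e>0$ and all test functions $u$ supported near $x_0$. Its Potential Theory is then governed by the \emph{control distance} $d(x,y)$, the infimum of the times needed to join $x$ to $y$ by a curve with $\langle\dot\gamma,\eta\rangle^2\leq\langle A(\gamma)\eta,\eta\rangle$ for all $\eta$, and by the capacity of compact sets,
\[
\capa(F)=\inf\Big\{\int\big(\Gamma(\varphi)+\varphi^2\big)\dd\nu:\ \varphi\in C_0^\infty(\RN),\ \varphi\geq1\text{ on }F\Big\}.
\]
The following facts are known near a subelliptic point $x_0$, for small radii.
\begin{description}
\item[(S1)] The distance $d$ induces the Euclidean topology, and its balls $B_d$ satisfy the doubling and Poincar\'e inequalities. Nonnegative $\LL$-harmonic functions on $B_d(x,2r)$ satisfy the Harnack inequality on $B_d(x,r)$, with a constant independent of $x$ and $r$ \cite{FP,JSC,SC}.
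\item[(S2)] If $N\geq3$, the Green kernel is comparable to $d(x,y)^2/\nu(B_d(x,d(x,y)))$, and $\nu(B_d(x,tr))\geq c\,t^N\nu(B_d(x,r))$ for $t\geq1$ \cite{FP,FSC,JSC}.
\item[(S3)] If $N\geq3$ and $E_j=\overline{B_d(x_0,2^{-j})}$, then $x_0\in\de\Omega$ is regular for the Dirichlet problem on $\Omega$ if and only if $\sum_j4^{-j}\capa(E_j\setminus\Omega)/\nu(E_j)=\infty$. See \cite{Hu,NS} for sums of squares, and \cite{Bi} for forms satisfying the doubling and Poincar\'e inequalities.
\end{description}

Hypoellipticity is much weaker than subellipticity, yet the qualitative theory survives. Under (NTD) and (HY), the Strong Maximum Principle and the existence of a Green kernel are proved in \cite{BBB}. So is a Harnack inequality on compact sets, when some $\LL-\e$ is hypoelliptic too. The dependence of the Harnack constant on the scale is not controlled there, and the behavior of the Green kernel on the diagonal is left as a problem. Later results are either scale-invariant and assume the doubling and Poincar\'e inequalities \cite{BB}, or allow infinite degeneracy and have constants which deteriorate at small scales \cite{KRSS,KRSS2}.

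We ask how much of (S1)--(S3) extends beyond the subelliptic class. A scale-invariant Sobolev inequality forces doubling \cite{KMR}, but this only excludes the usual proofs. In general the elliptic Harnack inequality does not imply volume doubling \cite{De}, and a distance better adapted than $d$ might exist. Likewise, suitably shaped Wiener series are available for weighted, parabolic and Kolmogorov operators \cite{FJK,EG,JKL,Ga}. Our answer is that each of the three statements, even in a very weak form, characterizes subellipticity; for the third a rank condition is needed.

Let $X_i=\sum_ja_{i,j}\de_j$. We say that $x_0$ is of \emph{finite type} if $X_1,\dots,X_N$ and their iterated commutators span $\RN$ at $x_0$, and of \emph{infinite type} otherwise.

\begin{example}
The following operators satisfy (NTD) and (HY) \cite{Fe,Ko,KS}, and the origin is of infinite type for each of them:
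\begin{subequations}
\begin{align}
&\de_1^2+\exp(-2/x_1^2)\,\de_2^2&&\text{in }\R^2,\label{fedii}\\
&\mathcal K_\beta=\de_1^2+\exp\big(-2/\sqrt{|x_1|}\big)\,\de_2^2+\beta\,\de_3^2&&\text{in }\R^3,\quad\beta>0,\label{ks}\\
&\de_1^2+\dots+\de_{N-1}^2+a(x_1,\dots,x_{N-1})^2\,\de_N^2&&\text{in }\RN.
\end{align}
\end{subequations}
In the last one, $a$ is smooth, flat at the origin and positive elsewhere.
\end{example}

\begin{definition}
Let $\rho$ be a distance on a neighborhood of $x_0$ which induces the Euclidean topology. We call $\rho$ a \emph{Harnack distance at $x_0$} if there are $H\geq 2$ and $\lambda\geq2$ such that, for all $x$ near $x_0$ and all small $r$,
\[
\sup_{B_\rho(x,r)}u\leq H\inf_{B_\rho(x,r)}u\qquad\text{for every $\LL$-harmonic $u\geq0$ on $B_\rho(x,\lambda r)$.}
\]
We call $\rho$ \emph{admissible} if, near $x_0$, it is either \emph{doubling} (each small ball is covered by a bounded number of balls of half the radius) or \emph{quasiconvex} (any $x,y$ are joined by a path of $\rho$-length at most $C\rho(x,y)$).
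\end{definition}

No relation is assumed between $\rho$ and $A$ or $\nu$. Our first result does not assume (HY) either.

\begin{theorem}[\textbf{Invariant Harnack Inequality}]\label{th:H}
Let $\LL$ satisfy \emph{(NTD)}, and let $x_0\in\RN$. The following are equivalent:
\begin{enumerate}
\item[(i)] $x_0$ is of finite type;
\item[(ii)] $\LL$ is subelliptic at $x_0$;
\item[(iii)] the control distance is a Harnack distance at $x_0$;
\item[(iv)] there exists an admissible Harnack distance $\rho$ at $x_0$.
\end{enumerate}
If $N\geq3$, then for every $\rho$ as in \emph{(iv)} there is $C$ such that, for $x,y,z$ near $x_0$,
\begin{equation}\label{qs}
\rho(x,y)\leq\rho(x,z)\quad\Longrightarrow\quad d(x,y)\leq C\,d(x,z).
\end{equation}
\end{theorem}

The new statements are (iv)$\Rightarrow$(i) and \eqref{qs}. The latter says that the control balls are the only possible shapes for an invariant Harnack inequality. By (S1) and \cite{SC}, it also follows that in this class the invariant elliptic Harnack inequality implies the parabolic one.

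\begin{remark}
Admissibility is needed to give a meaning to scale invariance. For the operators satisfying the Harnack inequality of \cite{BBB}, normalized positive solutions are equicontinuous. Hence $\omega(|x-y|)$ is a Harnack distance for a suitable concave $\omega$ which tends to $0$ very slowly.
\end{remark}

Under (NTD) and (HY), each point has arbitrarily small neighborhoods $U$ with a Green kernel $G$; its properties are recalled in Section \ref{sec:G}.

\begin{theorem}[\textbf{Green kernel on the diagonal}]\label{th:G}
Let $\LL$ satisfy \emph{(NTD)} and \emph{(HY)}, and let $x_0\in U$.
\begin{enumerate}
\item[(1)] $G(x_0,y)\to\infty$ as $y\to x_0$.
\item[(2)] If $x_0$ is of finite type, then $G(x_0,y)\leq C|y-x_0|^{-M}$ for some $C,M$.
\item[(3)] If $x_0$ is of infinite type, then $r^M\max_{|y-x_0|=r}G(x_0,y)\to\infty$ as $r\to0$, for every $M$.
\end{enumerate}
\end{theorem}

We turn to the Dirichlet problem. Regularity of boundary points is meant in the sense of Perron--Wiener solutions.

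\begin{definition}
A \emph{Wiener test at $x_0$} is a sequence of compact sets $E_j\subset\RN$ and of numbers $c_j\geq0$ with the following property. For every open set $\Omega$ contained in a small neighborhood of $x_0$, with $x_0\in\de\Omega$,
\[
x_0\text{ is regular for }\Omega\quad\Longleftrightarrow\quad\sum_jc_j\capa(E_j\setminus\Omega)=\infty.
\]
\end{definition}

The sets and the weights may depend on $\LL$ and $x_0$ in any way. For instance, the $E_j$ may be balls or annuli of any distance, level rings of the Green kernel, or the cells of a double series.

\begin{theorem}[\textbf{Wiener test}]\label{th:W}
Let $\LL$ satisfy \emph{(NTD)} and \emph{(HY)}, and let $A(x_0)$ have rank at least $2$. Then a Wiener test at $x_0$ exists if and only if $x_0$ is of finite type.
\end{theorem}

The rank condition cannot be dropped (Remark \ref{rem:rank}). Criteria of a different nature, such as the one based on Martin capacity \cite{BPP}, are not excluded. Our last result shows, however, that no criterion can depend only on the order of magnitude of the energy. Recall that operators with comparable principal matrices have the same regular points in the uniformly elliptic case \cite{LSW}, in the Muckenhoupt case \cite{FJK} and, by (S3), in the subelliptic case.

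\begin{theorem}[\textbf{Instability of regular points}]\label{th:K}
Put $\mu(t)=(\log(1/|t|))^{-2}$ and $\ell(m)=m\log\log(1/m)$, with $\mu(0)=\ell(0)=0$. Let
\[
K=\big\{x\in\R^3:\ |x|\leq\tfrac1{100},\ x_1=0,\ |x_3|\geq\ell(\mu(x_2))\big\},\qquad\Omega=\big\{|x|<\tfrac1{100}\big\}\setminus K.
\]
The origin is regular for $\Omega$ and the operator $\mathcal K_\beta$ in \eqref{ks} if and only if $\beta\geq\pi^2/4$.
\end{theorem}

Thus the phenomenon found by Petrowsky \cite{Pe} for the heat equation also occurs for self-adjoint operators which satisfy the Strong Maximum Principle and the Harnack inequality.

\medskip
Let us outline the proofs. At a point of infinite type there are boxes of length $r$ and volume $O(r^n)$, with $n$ arbitrary, across which $\LL$ hardly diffuses (Section \ref{sec:box}). They force a pole of infinite order. A Harnack distance $\rho$, on the other hand, bounds the pole by a power of $1/\rho$. This is seen by moving the two variables of the kernel in turn, an idea from \cite{Ba,BM}. Harmonic coordinates then bound $1/\rho$ by a negative power of the Euclidean distance, which is a contradiction.

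For Theorem \ref{th:W}, Hardy's inequality shows that every series of capacities is almost additive over the level sets of the Green kernel. A Wiener test would therefore make the visits of the diffusion to different levels almost independent. At a point of infinite type, there are far more levels than dyadic scales. A monotone quantity built from planar logarithmic potentials then yields a long run of levels during which a fixed fraction of the paths hardly moves in two of the coordinates.

\section{Points of infinite type}\label{sec:box}

From now on (NTD) holds, $x_0=0$ and, after relabeling the coordinates, $a_{1,1}(0)>0$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We use freely the rules
\[
\LL\Theta(u)=\Theta'(u)\LL u+\Theta''(u)\Gamma(u),\qquad\LL(uv)=u\LL v+v\LL u+2\Gamma(u,v).
\]
Constants denoted by $C_n$ may depend on $n$, but not on $r$.

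\begin{lemma}\label{lem:box}
Let $0$ be of infinite type and let $n\geq1$. For every small $r$ there is a smooth function $w\geq0$ on $\{|x|<3r\}$, with $w(0)=0$, such that $P=\{|x|\leq2r,\ w\leq5\}$ satisfies
\begin{equation}\label{box}
\nu(P)\leq C_nr^n,\qquad|\LL w|+\Gamma(w)\leq C_n\quad\text{on }P.
\end{equation}
\end{lemma}

\begin{proof}
We begin with the formal version of Nagano's theorem \cite{Na}. Let $\mathfrak g$ be the real Lie algebra generated by the $X_i$, and let $\mathfrak g_0$ consist of its elements vanishing at $0$. Let $Y_1,\dots,Y_k$ be a basis of a complement of $\mathfrak g_0$, so that $k<N$. The map $s\mapsto\exp(s_kY_k)\circ\dots\circ\exp(s_1Y_1)(0)$ parametrizes a $k$-dimensional manifold $\Sigma$ near $0$. Let $\II$ be the ideal of the smooth germs whose restriction to $\Sigma$ is flat at $0$. Differentiating in $s$, we see that
\[
f\in\II\quad\Longleftrightarrow\quad Y_1^{\alpha_1}\cdots Y_k^{\alpha_k}f(0)=0\ \text{ for every multi-index }\alpha.
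\]
Reordering a product of elements of $\mathfrak g$ changes it by shorter products. By induction, each product is a linear combination of the above monomials and of products whose leftmost factor is in $\mathfrak g_0$. Thus every product annihilates $\II$ at the origin, and so $\mathfrak g\II\subseteq\II$.

Take coordinates $y=(\eta,\tau)\in\R^k\times\R^{N-k}$ centered at $0$, with $\Sigma=\{\tau=0\}$. Since $\tau_j\in\II$, we have $\Gamma(f,\tau_j)=\sum_i\de_if\,X_i\tau_j\in\II$ for every smooth $f$.

The ideal $\II$ is stable under $\eta$-derivatives. If $F\in\II$ is nonnegative, Glaeser's inequality $|\nabla F|^2\leq CF$ shows that all first derivatives of $F$ are in $\II$. This applies to $\Gamma(\tau_i\pm\tau_j)$, so the first derivatives of $\Gamma(\tau_i,\tau_j)$ are in $\II$. If $\widetilde V$ is the density of $\nu$ in the new coordinates, it follows that
\[
\LL\tau_j=\widetilde V^{-1}\sum_p\de_{y_p}\big(\widetilde V\,\Gamma(y_p,\tau_j)\big)\in\II.
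\]
Taylor's formula in $\tau$ now gives
\[
|\LL\tau_j|\leq C_n(|\tau|+|x|^n),\qquad\Gamma(\tau_j)\leq C_n(|\tau|^2+|x|^{2n}).
\]
Put $w=r^{-2n}|\tau|^2$. On $P$ we have $|\tau|\leq\sqrt5\,r^n$, and \eqref{box} follows.
\end{proof}

\begin{lemma}\label{lem:test}
Let $0$ be of infinite type and let $n\geq1$. For every small $r$ there is $\varphi\in C_0^\infty(\{|x|<2r\})$, with $\varphi(0)=1$, such that
\begin{equation}\label{test}
-\int u\,\LL\varphi\dd\nu\leq C_nr^{n-2}\sup_{r\leq|x|\leq2r}u
\end{equation}
for every nonnegative integrable function $u$.
\end{lemma}

\begin{proof}
Let $q=1+x_1^2/r^2-w$. The set $\{q>0,\ |x|\leq2r\}$ lies in $P$. On it $\LL q\geq cr^{-2}-C_n\geq0$ and $\Gamma(q)\leq C_nr^{-2}$, provided $r$ is small. Take a smooth convex $\Theta$ vanishing on $(-\infty,0]$, with $\Theta(1)=1$. Then $\LL\Theta(q)\geq0$ for $|x|\leq2r$. The function $\varphi=\chi(|x|^2/r^2)\,\Theta(q)$ therefore satisfies $\LL\varphi\geq-C_nr^{-2}\mathbf 1_{P\cap\{|x|\geq r\}}$, and \eqref{box} gives \eqref{test}.
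\end{proof}

\section{The invariant Harnack inequality for $\LL$}

Without (HY) no Green kernel is given, so we first need a supply of classical solutions. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:R}
There are a neighborhood $U_0$ of $0$, an integer $s$ and a linear map $\RR:C_0^\infty(U_0)\to C^2(U_0)$ such that:
\begin{enumerate}
\item[(a)] $\LL\RR f=-f$, and $\RR f\geq0$ if $f\geq0$;
\item[(b)] the form $I(f,f')=\int f'\,\RR f\dd\nu$ is symmetric;
\item[(c)] $\|\RR f\|_{C^2}\leq C\|f\|_{H^s}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:coord}
If $\rho$ is a Harnack distance at $0$, there is $\alpha>0$ such that $|x|\leq C\rho(0,x)^\alpha$ near $0$.
\end{lemma}

\begin{proof}
The nonzero operator $\sum a_{i,j}(0)\de_i\de_j$ maps the homogeneous polynomials of degree $m+2$ onto those of degree $m$. Solving order by order, we find polynomials $p_i=x_i+O(|x|^2)$ with $\LL p_i=O(|x|^{s+1})$. The functions $f_i=\chi(|x|^2/\delta^2)\LL p_i$ tend to $0$ in $H^s$ as $\delta\to0$. For a small fixed $\delta$, the functions $h_i=p_i+\RR f_i$ are $\LL$-harmonic near $0$, and by (c) the map $h=(h_1,\dots,h_N)$ satisfies $|h(x)-h(0)|\geq|x|/2$ near $0$.

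Apply the Harnack inequality to $\sup h_i-h_i$ and $h_i-\inf h_i$, the extrema being taken on $B_\rho(0,\lambda r)$. The oscillation of $h_i$ on $B_\rho(0,r)$ is then at most $\frac{H-1}{H+1}$ times its oscillation on $B_\rho(0,\lambda r)$. Iteration gives $|h(x)-h(0)|\leq C\rho(0,x)^\alpha$.
\end{proof}

We write $a\asymp b$ when $a\leq Cb$ and $b\leq Ca$, with $C$ independent of the points involved.

\begin{lemma}\label{lem:poles}
Let $\rho$ be admissible. Let $k(x,y)\in[0,\infty)$ be a symmetric function of distinct points near $0$ such that, for small $r$,
\begin{equation}\label{kH}
k(x,y')\leq Hk(x,y'')\quad\text{if }y',y''\in B_\rho(y,r)\text{ and }\rho(x,y)>\lambda r.
\end{equation}
\begin{enumerate}
\item[(1)] Fix $\Lambda\geq2$. If $x\neq y$ are close enough to $0$, there are $e\in\{x,y\}$ and a point $z$ such that $\rho(z,\{x,y\})=\Lambda\rho(x,y)$ and $k(e,z)\asymp k(x,y)$.
\item[(2)] There is $\gamma>0$ such that $k(0,y)\leq C\rho(0,y)^{-\gamma}$ near $0$.
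\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $R=\rho(x,y)$ and $D=\rho(\cdot,\{x,y\})$. Follow a Euclidean ray from $x$ up to the first point $z$ where $D=\Lambda R$. If $\rho$ is doubling, we use this path. If $\rho$ is quasiconvex, we use instead a path of length at most $C\Lambda R$ from $\{x,y\}$ to $z$.

Let $z_0$ be the last point of the path where $D=R/(4\lambda)$. Since $k$ is symmetric, we may assume $\rho(z_0,y)=R/(4\lambda)$. Then \eqref{kH} on $B_\rho(y,R/(2\lambda))$ gives $k(x,y)\asymp k(x,z_0)$.

The arc from $z_0$ to $z$ stays at distance at least $R/(4\lambda)$ from $x$. In both cases it is covered by a bounded number of balls of radius $R/(8\lambda^2)$ centered on it, and \eqref{kH} applies on each of them. As the arc is connected, $k(x,z_0)\asymp k(x,z)$.

(2) Start from the pair $\{0,y\}$ and apply (1) repeatedly with $\Lambda=2$. The distances $R_j$ within the successive pairs satisfy $2R_j\leq R_{j+1}\leq3R_j$. By induction, the $j$-th pair lies within distance $2R_j$ of $0$. We stop when $R_j$ first exceeds a small fixed $r_1$, which takes at most $\log_2(3r_1/R_0)$ steps. The last pair belongs to a fixed compact set disjoint from the diagonal. On that set $k$ is bounded, by \eqref{kH} in each variable. Each step costs a bounded factor, and (2) follows.
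\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:H})]
Since $(X_iu)^2\leq a_{i,i}\Gamma(u)$, H\"ormander's estimate \cite{Ho} gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is (S1). Also (iii)$\Rightarrow$(iv), because $d$ is a length distance.

Assume (iv). By a \emph{density} we mean a nonnegative $f\in C_0^\infty(U_0)$ with $\int f\dd\nu=1$. For distinct $x,y$ near $0$ we set
\[
k(x,y)=\inf_{O,O'}\ \sup\big\{I(f,f'):\ f,f'\text{ densities supported in }O,O'\big\},
\]
where $O$ and $O'$ run over the open neighborhoods of $x$ and $y$. The function $k$ is symmetric. It satisfies \eqref{kH}, because $\RR f$ is nonnegative, and $\LL$-harmonic off the support of $f$.

The function $k$ is also finite. Indeed, if $f,f_0$ are densities supported in a small ball about $x$, and $f',f_0'$ in a small ball about $y$, then $I(f,f')\leq HI(f,f_0')\leq H^2I(f_0,f_0')$. Lemmas \ref{lem:coord} and \ref{lem:poles} now give $M>0$ such that
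\begin{equation}\label{pole}
k(0,y)\leq C|y|^{-M}\quad\text{near }0.
\end{equation}

Suppose that $0$ is of infinite type. Fix $n>M+2$ and a small $r$, and take $\varphi$ from Lemma \ref{lem:test}. By the definition of $k$, each $y$ with $r\leq|y|\leq2r$ has a neighborhood on which $\RR f\leq k(0,y)+1$, for all densities $f$ supported close enough to $0$. By compactness we can choose a density $f$, supported in $\{\varphi>1/2\}$, with $\RR f\leq Cr^{-M}+1$ on the whole annulus. Then \eqref{test} gives
\[
\frac12\leq\int f\varphi\dd\nu=-\int\RR f\,\LL\varphi\dd\nu\leq C_nr^{n-2-M}.
\]
This is false for small $r$, so (i) holds.

It remains to prove \eqref{qs}. Since $\LL$ is subelliptic at $0$, we have a Green kernel $G$ as in (S2), and it satisfies \eqref{kH}. As $N\geq3$, (S2) shows that
\begin{equation}\label{Gd}
G(x,y)\asymp G(x,z)\quad\Longrightarrow\quad d(x,y)\asymp d(x,z).
\end{equation}
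Let $\rho(x,y)\leq\rho(x,z)=R$, with $R>0$. Apply Lemma \ref{lem:poles}(1) to $G$ and the pair $\{x,z\}$, with $\Lambda=3\lambda$, and call $z'$ the new point. By \eqref{kH} on $B_\rho(x,2R)$ we get $G(x,z)\asymp G(x,z')\asymp G(y,z')$. Then \eqref{Gd} gives $d(x,z)\asymp d(x,z')\asymp d(y,z')$, and the triangle inequality gives \eqref{qs}.
\end{proof}

\section{The Green kernel for $\LL$ on the diagonal}\label{sec:G}

In this section and the next we also assume (HY). By \cite[Lemma 1.7 and Theorem 1.9]{BBB}, the origin has arbitrarily small open neighborhoods $U$ carrying a symmetric kernel $G$, smooth and positive off the diagonal, with these properties:
\begin{itemize}
\item $G(x,\cdot)$ is integrable, $\LL$-harmonic off $x$, and tends to $0$ at $\de U$;
\item for $f\in C(\overline U)$, the function $Gf=\int G(\cdot,y)f(y)\dd\nu(y)$ is the continuous solution of $\LL u=-f$ in $U$ with $u=0$ on $\de U$.
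\end{itemize}
In particular $G\LL\varphi=-\varphi$ for $\varphi\in C_0^\infty(U)$. We write $g=G(0,\cdot)$.

Since $N\geq2$, there are smooth functions $0\leq\chi_k\leq1$ which vanish near $0$, equal $1$ for $|x|\geq1/k$, and satisfy $\int\Gamma(\chi_k)\dd\nu\to0$. We shall need the well-known Hardy inequality
\begin{equation}\label{hardy}
\int\varphi^2\,\frac{\Gamma(g)}{g^2}\dd\nu\leq4\int\Gamma(\varphi)\dd\nu,\qquad\varphi\in C_0^\infty(U).
\end{equation}
If $\varphi$ vanishes near $0$, it follows from $\int\Gamma(g,\varphi^2/g)\dd\nu=0$ and the Cauchy--Schwarz inequality. In general, apply this case to $\chi_k\varphi$ and use Fatou's lemma.

\begin{proof}[Proof (of Theorem \ref{th:G})]
(1) Fix $s>0$. Take a smooth concave $\Theta$ with $\Theta(t)=t$ for $t\leq s$, and $\Theta$ constant for $t\geq2s$. The function $v=\Theta(g)$ is bounded and $v\leq g$. Off the origin, $\LL v=-f$, where $f=-\Theta''(g)\Gamma(g)\geq0$ vanishes outside $\{g\geq s\}$.

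By \eqref{hardy}, both $f$ and $\Gamma(v)$ are locally integrable in $U$. Testing with $\chi_k\varphi$ and letting $k\to\infty$, we see that $\LL v=-f$ in the sense of distributions on all of $U$. Since $g-v$ has compact support in $U$,
\[
\int(g-v)\LL u\dd\nu=-u(0)+\int fu\dd\nu\qquad\text{for every }u\in C^\infty(U).
\]
The choice $u=1$ gives $\int f\dd\nu=1$. The choice $u=Gh$, with $h\in C_0^\infty(U)$, gives $v=Gf$ almost everywhere. By Fatou's lemma,
\[
\liminf_{y\to0}Gf(y)\geq\int gf\dd\nu\geq s.
\]
As $g\geq v$ and $g$ is continuous off $0$, we get $\liminf_{y\to0}g(y)\geq s$. This proves (1), since $s$ is arbitrary.

(2) By Theorem \ref{th:H}, $d$ is an admissible Harnack distance. Apply Lemmas \ref{lem:coord} and \ref{lem:poles} with $\rho=d$ and $k=G$.

(3) Inequality \eqref{test} with $u=g$ reads $1\leq C_nr^{n-2}\max_{r\leq|y|\leq2r}g(y)$. By the maximum principle on $U\cap\{|y|>r\}$, this maximum is attained on $\{|y|=r\}$. Take $n>M+2$.
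\end{proof}

\section{The Wiener test for $\LL$}

We put $g(0)=\infty$, so that $g$ is continuous with values in $(0,\infty]$. Let $Z_t$ be the diffusion with generator $\LL$, started at $0$ and stopped at its exit time $T_U$ from $U$. It exists because $\sqrt A$ is locally Lipschitz. By It\^o's formula, its potential kernel is $G$; in particular
\begin{equation}\label{occ}
\EE\int_0^{T_U}f(Z_t)\dd t=\int gf\dd\nu\qquad(f\geq0).
\end{equation}
Thus $Z$ spends no time at the origin. From any other point, the nonnegative supermartingale $g(Z_t)$ cannot reach $\infty$. Hence $Z$ never returns to $0$.

We use the classical description of regular points in harmonic spaces \cite[Chapters VI and VII]{BH}: \emph{the point $0\in\de\Omega$ is regular if and only if $Z$ visits the complement of $\Omega$ at arbitrarily small positive times.} By Blumenthal's law, this event has probability $0$ or $1$.

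For a compact set $F\subset U\setminus\{0\}$, let $\pi(F)$ be the probability that $Z$ hits $F$.

\begin{lemma}\label{lem:S}
Let $(E_j,c_j)$ be a Wiener test at $0$, and put $S(F)=\sum_jc_j\capa(E_j\cap F)$. Then $S$ is subadditive, and it has the following properties for compact sets $F\subset U\setminus\{0\}$.
\begin{enumerate}
\item[(a)] $\sum_{i\geq0}S(F\cap\{g=2^i\})\leq C\,S(F)$.
\item[(b)] There are $\e,C_*>0$ and a neighborhood of $0$ in which $\pi(F)\leq\e$ implies $S(F)\leq C_*$.
\item[(c)] For every $c>0$ there are $c_*>0$ and a neighborhood of $0$ in which $\pi(F)\geq c$ implies $S(F)\geq c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subadditivity is inherited from $\capa$.

(a) It suffices to prove this for $\capa$; the argument is the usual one for quasiadditivity (compare \cite{Ai}). Let $\varphi\geq1$ on $F$. Multiply $\varphi$ by a fixed function in $C_0^\infty(U)$ equal to $1$ on $\{g\geq1\}$; this increases $\int(\Gamma(\varphi)+\varphi^2)\dd\nu$ by at most a constant factor. Take $\vartheta\in C_0^\infty((1/2,2))$ with $\vartheta(1)=1$. Then $\varphi_i=\varphi\,\vartheta(2^{-i}g)$ is a test function for $F\cap\{g=2^i\}$, and
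\[
\sum_i\big(\Gamma(\varphi_i)+\varphi_i^2\big)\leq C\big(\Gamma(\varphi)+\varphi^2+\varphi^2\Gamma(g)/g^2\big).
\]
Integrate and use \eqref{hardy}.

(b), (c) Let $B$ be a small open ball centered at $0$. The origin is irregular for $B\setminus\{0\}$, so $\sum c_j\capa(E_j\setminus B)<\infty$. Let $F_k\subset B\setminus\{0\}$ be nonempty compact sets with $\max_{F_{k+1}}|x|\leq\frac12\min_{F_k}|x|$, and put $F_\infty=\{0\}\cup\bigcup_kF_k$. Then $0$ is a boundary point of $B\setminus F_\infty$, and it is regular if and only if $S(F_\infty)=\infty$. Since small balls have small capacity,
\[
\sup_kS(F_k)\leq S(F_\infty)\leq\sum_kS(F_k).
\]

If (b) fails, we can choose the $F_k$ with $\pi(F_k)\leq2^{-k}$ and $S(F_k)\geq k$. Almost surely $Z$ hits finitely many of them, so $0$ is irregular, although $S(F_\infty)=\infty$.

If (c) fails, we can choose them with $\pi(F_k)\geq c$ and $S(F_k)\leq2^{-k}$. With probability at least $c$, $Z$ hits infinitely many of them. The hitting times tend to $0$, because $Z$ does not return to the origin. So $0$ is regular, although $S(F_\infty)<\infty$.
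\end{proof}

In the next two statements, $0$ is of infinite type and $A(0)$ has rank at least $2$. After relabeling the coordinates and shrinking $U$, the block $A'=(a_{i,j})_{i,j\leq2}$ is positive definite on $\overline U$. We write
\[
\xi(x)=(x_1,x_2),\qquad T_i=\inf\{t:\ g(Z_t)\leq2^i\}.
\]
Thus $T_{i+1}\leq T_i<T_U$ and $g(Z_{T_i})=2^i$.

\begin{lemma}\label{lem:late}
For every $\theta>0$ there is $\delta>0$ with the following property. Let $n\geq4$, let $r$ be small (depending on $n$ and $\theta$), and put $J=\lfloor(n-3)\log_2(1/r)\rfloor$. Then there is a stopping time $\sigma$ such that the event
\[
\mathcal E=\{\sigma<T_J,\ |\xi(Z_\sigma)|=\delta r\}
\]
has probability at least $1-\theta$.
\end{lemma}

\begin{proof}
Take $w$ and $P$ from Lemma \ref{lem:box}. Let $\sigma$ be the exit time from $D=\{|x|<r,\ w<1,\ |\xi|<\delta r\}$. Consider
\[
v=\frac{|x|^2}{r^2}+w+C'\Big(\delta^2-\frac{|\xi|^2}{r^2}\Big).
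\]
If $C'$ is large, depending only on $\LL$, then $\LL v\leq-r^{-2}+C_n\leq0$ on $D$. Moreover $v\geq0$ on $\overline D$, and $v\geq1$ on $\de D\cap\{|\xi|<\delta r\}$. Hence $\PP(|\xi(Z_\sigma)|<\delta r)\leq v(0)=C'\delta^2$. We choose $\delta$ so that this is at most $\theta/2$.

Next put $\zeta=\chi(|x|^2/r^2)\chi(w)$, $\Theta(t)=(2-t)_+^3$ and $\psi=\zeta^2\Theta(2^{-J}g)$. By Theorem \ref{th:G}(1), $\psi\in C_0^2(U)$. Also $\psi\geq1$ on $\overline D\cap\{g\leq2^J\}$. Since $(\Theta')^2=\frac32\Theta\Theta''$, the Cauchy--Schwarz inequality gives
\begin{align*}
\LL\psi&=\Theta\,\LL(\zeta^2)+4\cdot2^{-J}\zeta\,\Theta'\,\Gamma(\zeta,g)+4^{-J}\zeta^2\Theta''\,\Gamma(g)\\
&\geq\Theta\cdot\big(\LL(\zeta^2)-6\Gamma(\zeta)\big)\geq-C_nr^{-2}\mathbf 1_{P\cap\{g\leq2^{J+1}\}}.
\end{align*}
By It\^o's formula between $T_J\wedge\sigma$ and $T_U$, and by \eqref{occ},
\[
\PP(T_J\leq\sigma)\leq\EE\,\psi(Z_{T_J\wedge\sigma})\leq\int g\,(\LL\psi)^-\dd\nu\leq C_n2^Jr^{n-2}\leq C_nr.
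\]
This is at most $\theta/2$ for small $r$.
\end{proof}

The following proposition is the core of the proof. The important point is that $N_\theta$ does not depend on $m$.

\begin{proposition}\label{prop:key}
Let $U$ be small enough. For every $\theta\in(0,1)$ there is $N_\theta$ such that, for all positive integers $m$ and $j_0$, some compact set $F\subset\{2^{j_0}\leq g<\infty\}$ has these two properties:
\begin{enumerate}
\item[(1)] $F$ is the union of at most $N_\theta$ compact sets $F'$ with $\pi(F')\leq4\theta$;
\item[(2)] $\pi(F\cap\{g=2^i\})\geq\theta/2$ for at least $m$ integers $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $2^{-m}\leq\theta$.

\medskip
\textsc{Step I: logarithmic supersolutions.} Let $\Delta=\xi(\overline U)$, a set of small diameter. For $p\in\Delta$ and $0<b\leq1$, put $z=\xi(x)-p$ and $q=b^2+\langle A'(x)^{-1}z,z\rangle$. Uniformly in $p$ and $b$,
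\[
\LL q=4+O(|z|),\qquad\Gamma(q)=4(q-b^2)+O(|z|^3).
\]
For small $U$ it follows that
\[
\LL\log q=4b^2q^{-2}+O(q^{-1/2}),\qquad\LL\sqrt q\geq\tfrac12q^{-1/2}.
\]
So there are constants $C_0,C',C''$ such that $u_{p,b}=C''-\frac12\log q-C'\sqrt q$ satisfies on $\overline U$
\begin{equation}\label{log}
\LL u_{p,b}\leq-2b^2q^{-2},\qquad0\leq u_{p,b}-\log\frac1{\max\{b,|\xi-p|\}}\leq C_0.
\end{equation}
In particular $u_{p,b}\geq0$. Define
\[
\Phi_i(p,b)=\EE\,u_{p,b}(Z_{T_i})+\theta\log b,\qquad\Psi_i=\sup_{p\in\Delta,\ 0<b\leq1}\Phi_i(p,b).
\]
Since $u_{p,b}(Z_t)$ is a supermartingale, $\Phi_i$ and $\Psi_i$ are nondecreasing in $i$. The choice $b=1$ shows that $\Psi_i\geq0$.

\medskip
\textsc{Step II: a run of levels on which $\Psi_i$ is almost constant.} Take $\delta,J,\sigma,\mathcal E$ from Lemma \ref{lem:late}. The event $\mathcal E$ is determined at time $\sigma$, so
\[
\EE[u_{p,b}(Z_{T_J});\mathcal E]\leq\EE[u_{p,b}(Z_\sigma);\mathcal E]\leq\log\frac2{\delta r}+C_0.
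\]
If $|p|\leq\delta r/2$, the last bound holds pointwise on $\mathcal E$. Otherwise it holds because the expectation is at most $u_{p,b}(0)$. The complement of $\mathcal E$ contributes at most $\theta(\log(1/b)+C_0)$. Therefore
\[
\Psi_J\leq\log\frac2{\delta r}+2C_0,\qquad\text{while}\qquad J=\lfloor(n-3)\log_2(1/r)\rfloor.
\]

Let $\eta\in(0,1)$, to be fixed below in terms of $\theta$. Choose $n$ with $(n-3)\eta>2m$, and then $r$ small. Dividing $[j_0,J]$ into intervals of length $2m$, we find $j\geq j_0$ with $\Psi_{j+2m}\leq\Psi_j+\eta$. Fix $(p,b)$ with $\Phi_j(p,b)\geq\Psi_j-\eta$. By monotonicity, for all $(p',b')$ and all $i\in[j,j+2m]$,
\begin{equation}\label{max}
\Phi_i(p',b')\leq\Phi_j(p,b)+2\eta\leq\Phi_i(p,b)+2\eta.
\end{equation}

\medskip
\textsc{Step III: three consequences of \eqref{max}.} Define $\Lambda$ and $\Lambda'$ by
\[
\log\Lambda=2(C_0+2)/\theta,\qquad\log\Lambda'=\big(C_0+2+\log(1+\Lambda)\big)/\theta.
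\]

First suppose $\Lambda b\leq1$. By \eqref{log}, $u_{p,b}-u_{p,\Lambda b}\leq C_0+\mathbf 1_{\{|\xi-p|\leq\Lambda b\}}\log\Lambda$. By \eqref{max}, the expectation of the left side at $Z_{T_i}$ is at least $\theta\log\Lambda-2$. Hence
\begin{equation}\label{mass}
\PP\big(|\xi(Z_{T_i})-p|\leq\Lambda b\big)\geq\theta/2\qquad(j\leq i\leq j+2m).
\end{equation}
If $\Lambda b>1$, this holds trivially.

Second, let $b'=b/\Lambda'$, and let $p'\in\Delta$ with $|p'-p|\leq\Lambda b$. Since $\max\{b,|\xi-p'|\}\leq(1+\Lambda)\max\{b,|\xi-p|\}$, \eqref{log} gives
\[
u_{p',b'}-u_{p,b}\geq\mathbf 1_{\{|\xi-p'|\leq b'\}}\log\Lambda'-\log(1+\Lambda)-C_0.
\]
By \eqref{max}, the expectation of the left side at $Z_{T_j}$ is at most $\theta\log\Lambda'+2$. Hence
\begin{equation}\label{small}
\PP\big(|\xi(Z_{T_j})-p'|\leq b'\big)\leq2\theta.
\end{equation}

Third, $\Phi_{j+2m}(p,b)-\Phi_j(p,b)\leq2\eta$. By It\^o's formula and \eqref{log},
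\begin{equation}\label{time}
\EE\int_{T_{j+2m}}^{T_j}\mathbf 1_{\{|\xi(Z_t)-p|\leq2\Lambda b\}}\dd t\leq C\Lambda^4b^2\eta.
\end{equation}

\medskip
\textsc{Step IV: the set $F$.} Let
\[
F=\{|\xi-p|\leq\Lambda b\}\cap\{2^{j+m}\leq g\leq2^{j+2m}\}.
\]
Property (2) follows from \eqref{mass}. Cover $\xi(F)$ by closed discs of radius $b'/2$ centered in $\xi(F)$. The number needed is bounded in terms of $\Lambda\Lambda'$, hence of $\theta$. Let $p'$ be one of the centers, let $F'=F\cap\{|\xi-p'|\leq b'/2\}$, and let $T$ be the hitting time of $F'$. Note that $T\geq T_{j+2m}$.

The function $\phi=\chi(2|\xi-p'|/b')$ equals $1$ on $F'$, vanishes for $|\xi-p'|\geq b'$, and satisfies $|\LL\phi|\leq C(b')^{-2}$. By It\^o's formula between $T\wedge T_j$ and $T_j$, and by \eqref{small} and \eqref{time},
\[
\PP(T\leq T_j)\leq\EE\,\phi(Z_{T\wedge T_j})\leq2\theta+C\Lambda^4(\Lambda')^2\eta.
\]
We fix $\eta$ so that the right side is at most $3\theta$. After time $T_j$, the supermartingale $g(Z_t)$ reaches $2^{j+m}$ with probability at most $2^{-m}\leq\theta$. Thus $\pi(F')\leq4\theta$, which proves (1).
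\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:W})]
If $N=2$, then $\LL$ is elliptic at $0$ and the classical test applies. If $N\geq3$ and $0$ is of finite type, a test is given by (S3).

Let $0$ be of infinite type, and suppose that a Wiener test exists. Take $\e<1$ and $C_*$ from Lemma \ref{lem:S}(b). Put $\theta=\e/4$, and take $c_*$ from Lemma \ref{lem:S}(c) with $c=\theta/2$. Choose $j_0$ so large that $\{g\geq2^{j_0}\}$ lies in both neighborhoods. For the set $F$ of Proposition \ref{prop:key}, Lemma \ref{lem:S} gives
\[
m\,c_*\leq\sum_iS(F\cap\{g=2^i\})\leq C\,S(F)\leq C\,N_\theta\,C_*.
\]
This is false for large $m$.
\end{proof}

\begin{remark}\label{rem:rank}
The operator \eqref{fedii} has rank one at the origin, and it does admit a Wiener test there. Put $a=\exp(-1/x_1^2)$ and $s=\int_0^{|x_1|}a$. The energy of a function $u$ which is even in $x_1$ equals $2\int(u_s^2+u_{x_2}^2)\,a\dd s\dd x_2$. Regard $s$ as the distance from the $x_2$-axis in $\R^3$. Up to a constant, this is the energy of an axially symmetric function for the weight $a/s\asymp(\log(1/s))^{3/2}$, which is locally of Muckenhoupt class $A_2$.

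Adding to a compact set its mirror image in $\{x_1=0\}$ does not affect thinness at $0$, and at most doubles the capacity. So the test of \cite{FJK}, applied to solids of revolution, yields a Wiener test with $E_j=\{s^2+x_2^2\leq4^{-j}\}$ and $c_j=2^jj^{-3/2}$.
\end{remark}

\section{Regular points for the Kusuoka--Stroock operator}

\begin{proof}[Proof (of Theorem \ref{th:K})]
Let $a(t)=\exp(-1/\sqrt{|t|})$, so that $\mu(a(m))=m$ for $m>0$. Both $\mu$ and $\ell$ are increasing for small positive arguments. Let $B^1,B^2,B^3$ be independent standard Brownian motions. The diffusion generated by $\frac12\mathcal K_\beta$ and started at $0$ is
\[
Z_t=\big(B^1_t,\ Y_t,\ \sqrt\beta B^3_t\big),\qquad Y_t=\int_0^ta(B^1_s)\dd B^2_s.
\]
We must decide whether $Z$ visits $K$ at arbitrarily small positive times. Put $\gamma=\pi/(2\sqrt\beta)$ and $\sigma(m)=\inf\{t:|B^1_t|=m\}$. By Doob's inequality,
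\begin{equation}\label{doob}
\PP\Big(\sup_{t\leq\sigma(m)}|Y_t|>a(m)\Big)\leq\EE\,\sigma(m)=m^2.
\end{equation}

\medskip
\textsc{Case I: $\beta\geq\pi^2/4$, that is, $\gamma\leq1$.} Let $m_j=2^{-j}$, with $j$ large. Let $\mathcal A_j$ be the event that $B^1_t=0$ and $\sqrt\beta|B^3_t|\geq\ell(m_j)$ for some $t\in[\sigma(m_{j+1}),\sigma(m_j)]$.

Condition on the past at time $\sigma(m_{j+1})$. By symmetry we may assume $B^3\geq0$ at that time. Let $W$ be the subsequent increment of $B^3$, and let $T$ be the first subsequent time at which $|B^1|=m_j$ or $\sqrt\beta W=\ell(m_j)$. Up to time $T$, the martingale $\cos(\pi B^1/2m_j)\exp(\pi W/2m_j)$ is bounded. Hence
\[
\EE\big[\cos(\pi B^1_T/2m_j);\ \sqrt\beta W_T=\ell(m_j)\big]=2^{-1/2}e^{-\gamma\ell(m_j)/m_j}=2^{-1/2}(j\log2)^{-\gamma}.
\]
After time $T$, the motion $B^1$ reaches $0$ before $\pm m_j$ with probability
\[
1-|B^1_T|/m_j\geq\tfrac2\pi\cos(\pi B^1_T/2m_j).
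\]
At that moment $B^3\geq B^3_T$ with conditional probability at least $1/2$.

So the conditional probability of $\mathcal A_j$ is at least $cj^{-\gamma}$. Since $\mathcal A_j$ is determined at time $\sigma(m_j)$, the probability that no $\mathcal A_j$ with $J\leq j\leq J'$ occurs is at most $\prod_{j=J}^{J'}(1-cj^{-\gamma})$. This tends to $0$ as $J'\to\infty$. Almost surely, then, infinitely many $\mathcal A_j$ occur.

By \eqref{doob} and the Borel--Cantelli lemma, $\mu(Y_t)\leq m_j$ for all $t\leq\sigma(m_j)$ and all large $j$. So $Z$ visits $K$ at arbitrarily small times, and $0$ is regular.

\medskip
\textsc{Case II: $\gamma>1$.} Fix $\kappa\in(0,1)$ with $\kappa^4\gamma>1$, and now let $m_j=\kappa^j$. Put
\[
K_j=\{x_1=0,\ |x_2|\leq a(m_j),\ |x_3|\geq\ell(m_{j+1})\}.
\]
For every large $J$, the nonzero points of $K$ with $|x_2|\leq a(m_J)$ lie in $\bigcup_{j\geq J}K_j$. As $Z$ does not return to $0$, it suffices to show that the probabilities of hitting $K_j$ before $\sigma(1)$ are summable.

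Up to time $\sigma(m_{j-2})$, the martingale $\cos(\pi B^1/2m_{j-3})\cosh(\pi B^3/2m_{j-3})$ is positive, and its first factor is at least $\cos(\pi\kappa/2)$. So $K_j$ is hit by that time with probability at most
\[
Ce^{-\gamma\ell(m_{j+1})/m_{j-3}}\leq Cj^{-\kappa^4\gamma},
\]
which is summable.

For later times, let $t_1$ be the first zero of $B^1$ after $\sigma(m_{j-2})$. Let $s_i$ be the first time after $t_i$ with $|B^1|=m_j$, and let $t_{i+1}$ be the first zero after $s_i$. All zeros after $\sigma(m_{j-2})$ lie in the intervals $[t_i,s_i]$. The expected number of $i$ with $t_i<\sigma(1)$ is at most $1/m_j$. By \eqref{doob} and the strong Markov property, outside an event of probability at most $m_j$ we have $|Y_t-Y_{t_i}|\leq a(m_j)$ on each of these intervals with $t_i<\sigma(1)$. A visit to $K_j$ then requires $|Y_{t_i}|\leq2a(m_j)$ for one such $i$.

Before $\sigma(m_{j-2})$, the process $|B^1|$ travels from the midpoint of $[m_{j-1},m_{j-2}]$ to one of its endpoints. By Doob's inequality, this takes time at least $m_j^3$, outside an event of probability at most $Cm_j$ which depends only on $B^1$. Outside that event, and conditionally on $B^1$, each $Y_{t_i}$ is Gaussian with variance at least $a(m_{j-1})^2m_j^3$. So $K_j$ is hit between $\sigma(m_{j-2})$ and $\sigma(1)$ with probability at most
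\[
Cm_j+\frac{2\,a(m_j)}{a(m_{j-1})\,m_j^{5/2}}=Cm_j+2m_j^{-5/2}\exp\big(-(1-\sqrt\kappa)\,m_j^{-1/2}\big).
\]
This is summable too, and $0$ is irregular.
\end{proof}

\section{Appendix: A local solution operator for $\LL$}

The argument is the classical elliptic regularization for equations with nonnegative characteristic form \cite{OR}, with a potential which vanishes near the origin.

\begin{proof}[Proof (of Lemma \ref{lem:R})]
Modify $A$ and $V$ away from $0$, so that they are constant outside a compact set and $a_{1,1}\geq c>0$ on $\RN$. Put $Lu=-\mathrm{div}(VA\nabla u)$ and $Q(v)=\int\Gamma(v)\dd\nu$. Norms and scalar products below are those of $H^t(\RN)$.

Fix an integer $s>N/2+2$, and let $D=(1-\sum_i\de_i^2)^{s/2}$. The operator $DLD^{-1}-L$ has order one and purely imaginary principal symbol, so its symmetric part has order zero. Hence
\begin{equation}\label{comm}
(Lu,u)_s\geq Q(Du)-C_s\|u\|_s^2.
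\end{equation}

The field $Y=X_1/a_{1,1}$ has bounded divergence, $Yx_1=1$ and $(Yv)^2\leq C\Gamma(v)$. Take a smooth nondecreasing function $\vartheta(x_1)$ with $\vartheta'=1$ on $[-\delta,\delta]$ and $|\vartheta|\leq2\delta$. Integration by parts gives
\[
\int_{|x_1|\leq\delta}v^2\dd x\leq\int(Y\vartheta)\,v^2\dd x\leq C\delta\big(Q(v)+\|v\|_0^2\big).
\]
Let $W(x_1)\geq0$ be smooth, equal to $0$ near $0$ and to $1/\delta$ for $|x_1|\geq\delta$. For a small fixed $\delta$ we obtain
\begin{equation}\label{coer}
Q(v)+\int Wv^2\dd x\geq(C_s+2)\|v\|_0^2.
\end{equation}

For $\e>0$, the operator $L_\e=L+W-\e\sum_i\de_i^2$ is uniformly elliptic and coercive. Its inverse is symmetric, preserves positivity, and maps $C_0^\infty$ into every $H^t$. The commutator $[D,W]$ has order $s-1$, so \eqref{comm} and \eqref{coer} give
\[
2\|u\|_s\leq\|L_\e u\|_s+C\|u\|_{s-1},\qquad\|u\|_0\leq\|L_\e u\|_0.
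\]
By interpolation, $\|u\|_s\leq C\|L_\e u\|_s$, uniformly in $\e$.

Along some sequence $\e\to0$, the operators $f\mapsto L_\e^{-1}(Vf)$ therefore converge in the weak operator topology of $H^s$. Call the limit $\RR$, and let $U_0$ be a ball about $0$ on which $W=0$ and the coefficients were not modified. Properties (a) and (b) pass to the limit, and (c) follows from the Sobolev embedding.
\end{proof}

\end{document}
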